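\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\begin{document}

\title{The critical window for percolation on the Barab\'asi--Albert graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We show that bond percolation on the Barab\'asi--Albert graph with $N$
vertices and $m\ge2$ edges per vertex is critical when the retention probability is
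$\log\frac{m+1}{m-1}\big/(\log N+O(1))$. In this window the largest clusters have order $\sqrt N$.
Their rescaled sizes converge to the excursion lengths of a process whose jumps are given by the
limiting degrees of the oldest vertices. We also find the order of the largest cluster on both
sides of the window, and the critical temperature of the Ising model up to an additive constant.}
\end{quote}

{\footnotesize\noindent\emph{MSc Classification:} Primary 05C80. Secondary 60K35, 82B20.}

\section{Introduction}

The best known property of the preferential attachment graph of Barab\'asi and Albert~\cite{BA99},
after its degree distribution, is \emph{robustness}. If every edge is retained independently with
a fixed probability $p>0$, however small, then a giant component survives. Robustness was seen in
simulations by Albert et al.~\cite{AJB00} and proved by Bollob\'as and Riordan~\cite{BR03}.
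Riordan~\cite{Rio05} found the density of the surviving component for small $p$, up to a factor
$1+o(1)$ in the exponent. A graph with $N$ vertices still has a phase transition, but at a value
of $p$ that tends to zero with $N$. Mean-field calculations for epidemics, see May and
Lloyd~\cite{ML01} or Pastor-Satorras and Vespignani~\cite{PV02}, put it at order $1/\log N$.
\medskip

In this paper we describe this transition. For the graph with $m\ge2$ edges per vertex the right
parameter is
$$\lambda=\log N-\frac1p\log\frac{m+1}{m-1}.$$
The largest cluster has order $\sqrt N/|\lambda|$ if $\lambda\to-\infty$, and order
$\sqrt N e^{\lambda/2}$ if $\lambda\to\infty$. Our main result concerns the \emph{critical window},
where $\lambda$ stays bounded. It gives the joint limit law of the sizes of the largest clusters,
scaled by $\sqrt N$. The constant $\log\frac{m+1}{m-1}$ already occurs in~\cite{Rio05}, where
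$N\to\infty$ is taken first. To our knowledge the window, the cluster sizes in it and their limit
law were not known.
\medskip

The Barab\'asi--Albert graph has power-law exponent $\tau=3$, and lies on the boundary between two
regimes in which recent progress has been made. For $\tau>3$ the percolation threshold is positive,
and was computed by Hazra et al.~\cite{HHR23}. For growing graphs with independent edges in this
regime, Jorritsma et al.~\cite{JMM25} found the critical window and showed that critical clusters
have order $\sqrt N/\log N$. Critical percolation for $\tau<3$ is studied by M\"orters and
Sch\"atze~\cite{MS26}. Our limit belongs to the family of multiplicative coalescents classified by
Aldous and Limic~\cite{AL98}. Other members of this family describe critical rank-one random
graphs with $3<\tau<4$, see Bhamidi et al.~\cite{BHL12}.
\medskip

Informally, a critical cluster is formed in two stages. For most of the history of the graph,
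measured on a logarithmic time scale, each of the oldest vertices collects a cluster of its own.
The weight of this cluster is proportional to the degree of the vertex, with an amplification
factor that blows up at a certain time. Shortly before this time, young vertices with two retained
edges start to join these clusters, at a rate proportional to the product of their weights. The
degrees of the oldest vertices are random even in the limit. They determine both the weights and a
random shift of the window.
\medskip

Our starting point is the truncated first moment method, which Dereich, M\"onch and
M\"orters~\cite{DMM12} developed to bound distances in preferential attachment graphs. They count
only paths that stay away from the oldest vertices, and estimate separately the chance of reaching
these vertices. We apply this to open paths. The bounds of~\cite{DMM12} lose a constant factor for
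each edge, which we cannot afford, and so we replace their recursion by a quadratic one that is
asymptotically exact. Similar quadratic equations for the susceptibility of growing graphs appear
in Callaway et al.~\cite{CHKNS01} and Banerjee et al.~\cite{BBHR25}. The plan of stopping just
before criticality and then comparing with the multiplicative coalescent goes back to Aldous and
Pittel~\cite{AP00} and Bhamidi et al.~\cite{BBW14}.
\medskip

Section~2 states the results, Theorems~\ref{thm:window} and~\ref{thm:outside}, under a hypothesis
on a sequence of vertex weights, and explains the method. In Section~3 we verify the hypothesis for
the Barab\'asi--Albert graph and a related model, and treat the Ising model. Section~4 contains the
proofs of the two theorems.

\section{Main results}

Fix an integer $m\ge2$ and positive \emph{weights} $a_1,a_2,\ldots$. Put $A_v=a_1+\cdots+a_v$,
$b_1=0$ and $b_v=1/A_{v-1}$ for $v\ge2$. The \emph{weighted recursive graph} $\cG_N$ has vertex set
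$[N]=\{1,\ldots,N\}$. Every vertex $v\ge2$ owns $m$ \emph{slots}. Independently of all others, each
slot of $v$ chooses a \emph{head} $u<v$ with probability $a_ub_v$ and forms an edge between $u$
and~$v$. Parallel edges are kept. Each edge is then declared \emph{open} with probability $p=p_N$,
independently. The components of the graph of open edges are called \emph{clusters}, and are
listed by decreasing number of vertices as $\cC_1,\cC_2,\ldots$.
\medskip

\noindent\emph{Assumption} $\mathrm{WR}(\alpha)$:\\[1mm]
\fbox{\begin{minipage}{0.97\linewidth}
There exists $\eps\in(0,1)$ such that, as $n\to\infty$,
$$A_n=\sqrt n\,\big(1+O(n^{-\eps})\big),\qquad \sum_{v>n}a_v^3=O(n^{-1/2}),\qquad
\sum_{v\le n}a_v^2-\alpha\log n\ \text{ converges.}$$
\end{minipage}}
\medskip

Here $\alpha>0$. The Barab\'asi--Albert graph is a mixture of graphs satisfying this assumption
with $\alpha=\frac{m+1}{4m}$, see Example~1. Let $\mu=m(m-1)$ and define
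$$Q(y)=\alpha+my+\mu y^2,\qquad \Phi(y)=\int_0^y\frac{dz}{Q(z)},\qquad \kappa=\Phi(\infty),\qquad
\lambda_N=\log N-\frac\kappa p .$$
We also put
$$c_j=\frac{a_j}{\sqrt\alpha},\qquad
\Theta=\lim_{n\to\infty}\Big(\sum_{j\le n}c_j^2-\log n\Big).$$
The sequence $\bc=(c_j)$ lies in $l^3\setminus l^2$. For independent exponential variables $E_j$
with rates $c_j$, and $t\in\mathbb R$, consider the process
$$s\mapsto ts+\sum_{j\ge1}\big(c_j\mathbf 1\{E_j\le s\}-c_j^2s\big),\qquad s\ge0 .$$
By~\cite{AL98} the lengths of its excursions above the running infimum can be arranged as a
decreasing sequence $\Gamma(\bc,t)=(\Gamma_1,\Gamma_2,\ldots)\in l^2$ of positive numbers.

\begin{theorem}\label{thm:window}
Suppose that Assumption $\mathrm{WR}(\alpha)$ holds and that $\lambda_N\to\lambda\in\mathbb R$. Then
$$\frac1{\sqrt N}\big(|\cC_1|,|\cC_2|,\ldots\big)\ \Longrightarrow\
2\sqrt{\frac m{m-1}}\;\Gamma(\bc,\lambda+\Theta)$$
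in the sense of finite-dimensional distributions.
\end{theorem}

In terms of $p$ the window has width of order $(\log N)^{-2}$. The second theorem shows that the
behaviour changes on leaving it in either direction. We write $X_N\asymp_\P x_N$ if both $X_N/x_N$
and $x_N/X_N$ are tight.

\begin{theorem}\label{thm:outside}
Suppose that Assumption $\mathrm{WR}(\alpha)$ holds and that $p\to0$.
\begin{itemize}
\item[(a)] If $\lambda_N\to-\infty$ and $p\ge N^{-1/6}$, then
$|\cC_1|\asymp_\P\sqrt N/|\lambda_N|$.
\item[(b)] If $\lambda_N\to\infty$, then
$|\cC_1|\asymp_\P\sqrt N\,e^{\lambda_N/2}=Ne^{-\kappa/(2p)}$.
\end{itemize}
\end{theorem}

Both proofs rest on counting paths, and we now set up the notation. A \emph{path} is
self-avoiding, and includes the choice of a slot for each of its edges. The probability that it is
present and open is the product of $p\,a_ub_v$ over its edges $\{u,v\}$, $u<v$. For
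$u,v\in(\ell,n]$ let $W_{\ell,n}(u,v)$ be the expected number of open paths from $u$ to $v$ with
all vertices in $(\ell,n]$. In particular $W_{\ell,n}(u,u)=1$.

The plain first moment bound for the probability that $u$ and $v$ are connected is $W_{0,N}(u,v)$.
Our estimates of this quantity break down in the critical window, where many of the paths counted
pass through the same few old vertices. Following~\cite{DMM12} we therefore fix a barrier $\ell$.
A vertex $u>\ell$ that is connected to $[\ell]$ is the start of an open path above the barrier,
followed by an open slot with head in $[\ell]$. A cluster that avoids $[\ell]$ contains only paths
above the barrier. Hence, for $n\le N$, we have the truncated first moment estimate
\begin{equation}\label{tfm}
\E\max_i|\cC_i\cap[n]|\le(\ell\wedge n)
+\sum_{u=\ell+1}^n\sum_{v=\ell+1}^N W_{\ell,N}(u,v)\,mp\,b_vA_\ell
+\Big(\sum_{u,v=\ell+1}^nW_{\ell,N}(u,v)\Big)^{1/2}.
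\end{equation}

To estimate $W_{\ell,n}$ we cut each path at its youngest vertex. This leads to the recursion
\begin{equation}\label{rec}
y_\ell=0,\qquad y_v=y_{v-1}+p\,Q_v(y_{v-1})\quad(v>\ell),\qquad
Q_v(y)=a_v^2+2m\,a_vb_v\,y+\mu\,b_v^2\,y^2 .
\end{equation}
On average $Q_v$ is close to $Q/v$. So $y_n$ follows the equation $y'=Q(y)$ in the time
$p\log(n/\ell)$, and this equation blows up at time $\kappa$. The distance from the blow-up is
measured by
$$D=D(\ell,n)=\frac\kappa p-\log\frac n{\ell+1}.$$
We can keep $D$ large by raising $\ell$ or by lowering $n$. The first choice, used
in~\eqref{tfm}, gives upper bounds in and above the window. The second gives the cluster weights
shortly before criticality, with enough precision to start the multiplicative coalescent.

\section{Examples}

\begin{example}[The Barab\'asi--Albert graph]
We use the sequential version of the model from Berger et al.~\cite{BBCS14}.
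\begin{itemize}
\item $\cG_2$ consists of the vertices $1$ and $2$, joined by $m$ edges.
\item Vertex $v\ge3$ sends $m$ edges to $[v-1]$, one after the other. Each edge chooses its
endpoint with probability proportional to the current degree.
\end{itemize}
Let $\xi_j$ be the almost sure limit of $N^{-1/2}$ times the degree of $j$ in $\cG_N$.

\begin{prop}\label{prop:BA}
For the Barab\'asi--Albert graph with $m\ge2$, the conclusions of Theorems~\ref{thm:window}
and~\ref{thm:outside} hold conditionally on almost every value of $(\xi_j)$, with
$$\kappa=\log\frac{m+1}{m-1},\qquad c_j=\frac{\xi_j}{\sqrt{m(m+1)}} .$$
In particular they hold unconditionally, with random $\bc$ and $\Theta$.
\end{prop}

\begin{rem}
In Theorem~\ref{thm:outside}(b) the probability $p$ may tend to zero arbitrarily slowly. The order
$N(\frac{m-1}{m+1})^{1/(2p)}$ agrees with the exponent found in~\cite{Rio05} for the version of the
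model with loops. Here it is determined up to constant factors.
\end{rem}

\begin{proof}
Let $\psi_1=1$, and let $\psi_j$, $j\ge2$, be independent with law $\mathrm{Beta}(m,(2j-3)m)$. By
\cite[Theorem~2.1]{BBCS14} the graph can be constructed so that, given $(\psi_j)$, the slots are
independent and a slot of $v$ has head $u$ with probability $\psi_u\prod_{u<j<v}(1-\psi_j)$. See
also~\cite{Sen21} for the connection with weighted recursive graphs.

The variable $-\log(1-\psi_j)$ has mean $\frac1{2j}+O(j^{-2})$ and variance $O(j^{-2})$. Hence
$\sum_j j^{1/4}\big(-\log(1-\psi_j)-\frac1{2j}\big)$ converges almost surely. Summation by parts
gives a random $\zeta\in(0,\infty)$ with
$$A_v:=\zeta\prod_{j=2}^v(1-\psi_j)^{-1}=\sqrt v\,\big(1+O(v^{-1/4})\big).$$
Put $a_v=\psi_vA_v$. Then $A_v=a_1+\cdots+a_v$, and the probability above equals $a_u/A_{v-1}$.

We have $\E\psi_v^2=\alpha v^{-2}+O(v^{-3})$ with $\alpha=\frac{m+1}{4m}$, and
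$\E\psi_v^r=O(v^{-r})$ for every $r\in\mathbb N$. So the series $\sum(v\psi_v^2-\alpha/v)$ and
$\sum v^{3/4}\psi_v^2$ converge almost surely, which gives the third condition of
$\mathrm{WR}(\alpha)$. The strong law of large numbers gives $\sum_{v\le n}(v\psi_v)^3=O(n)$, and
the second condition follows by summation by parts.

Given the weights, the degree of $j$ is a constant plus a sum of independent indicators, with mean
$m a_j\sum_{j<v\le N}b_v\sim2ma_j\sqrt N$. Thus $\xi_j=2ma_j$. In particular $(\xi_j)$ determines
the weights, and $c_j$ has the stated form. Finally
$Q(y)=\mu\big(y+\frac1{2m}\big)\big(y+\frac{m+1}{2\mu}\big)$, and integration gives $\kappa$.
\end{proof}
\end{example}

\begin{example}[Attachment by age]
Let $a_v=1/(2\sqrt v)$, so that a new vertex prefers old vertices regardless of their degree.
Assumption $\mathrm{WR}(\frac14)$ holds, and both theorems apply with
$$\kappa=\frac1{\sqrt m}\log\frac{\sqrt m+1}{\sqrt m-1},\qquad c_j=\frac1{\sqrt j},$$
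and with $\Theta$ equal to Euler's constant. As in Example~1, the probability of an edge between
$u$ and $v$ is asymptotic to $m/(2\sqrt{uv})$ for large $u<v$. The values of $\kappa$ are
nevertheless different, so these probabilities alone do not locate the transition.
\end{example}

\begin{example}[The Ising model]
Give spins $\sigma\in\{-1,1\}^N$ on the Barab\'asi--Albert graph a probability proportional to
$\exp(T^{-1}\sum\sigma_u\sigma_v)$, where the sum is over all edges. Write $\langle\cdot\rangle$
for the expectation and $\chi_N=\frac1N\sum_{u,v}\langle\sigma_u\sigma_v\rangle$ for the
susceptibility. Aleksiejuk et al.~\cite{AHS02} observed in simulations that the critical
temperature grows like $\log N$, and the mean-field approximation of Bianconi~\cite{Bia02} gives
$\frac m2\log N$. The true constant is slightly smaller.

\begin{prop}
Let $T_c(N)=\log N\big/\log\frac{m+1}{m-1}$. If $T-T_c(N)\to\infty$, then $\chi_N\to1$ in
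probability. If $T-T_c(N)\to-\infty$, then $\chi_N\to\infty$ in probability.
\end{prop}

\begin{proof}
As $\chi_N$ decreases with $T$, we may assume that $T\to\infty$. Condition on the weights and put
$p=\tanh(1/T)$, so that $\lambda_N=\kappa(T_c(N)-T)+o(1)$. By Fisher's inequality~\cite{Fis67},
$\langle\sigma_u\sigma_v\rangle$ is at most the sum of $p^{|\omega|}$ over all paths $\omega$ from
$u$ to $v$ in $\cG_N$. The expectation of this sum is $W_{0,N}(u,v)$. In the first case,
\eqref{sums} and Lemma~\ref{lem:paths} below give $0\le\E[\chi_N-1]\le C/|\lambda_N|$.

The random-cluster measure of the Ising model dominates percolation with parameter $p$, see
\cite[Theorem~3.21]{Gri06}. Hence $\chi_N\ge N^{-1}\E[|\cC_1|^2\,|\,\cG_N]$, and the second case
follows from Theorem~\ref{thm:outside}(b).
\end{proof}
\end{example}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:window}}

We assume $\mathrm{WR}(\alpha)$ throughout. Constants $C$, and those implicit in $O$ and $\asymp$,
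may depend on $m$ and the weights. Put $w_v=a_v+b_v$. The assumption gives
\begin{equation}\label{sums}
\sum_{v\le n}w_v\le C\sqrt n,\qquad \sum_{v=\ell+1}^nw_v^2\le C\Big(1+\log\frac n{\ell+1}\Big),
\qquad \rho_\ell:=\sum_{v>\ell}w_v^3\le\frac C{\sqrt{\ell+1}} .
\end{equation}
Define $\eps_{v,k}$ by $Q_v(y)=Q(y)/v+\sum_{k=0}^2\eps_{v,k}y^k$. Then
\begin{equation}\label{series}
\text{the series }\ \textstyle\sum_v\eps_{v,k}\ \text{ converges for }k=0,1,2 .
\end{equation}
For $k=0$ this is assumed. For $k=1$ it follows from $a_vb_v=\log(A_v/A_{v-1})+O(w_v^4)$, and for
$k=2$ from $b_v^2=1/v+O(v^{-1-\eps})$. We first analyse the recursion~\eqref{rec}, writing
$\Lambda_v=1+y_v$.

\begin{lemma}\label{lem:rec}
There are $L\ge1$ and $p_0>0$ such that the following holds whenever
\begin{equation}\label{sub}
p\le p_0,\qquad 0\le\ell<n,\qquad D=D(\ell,n)\ge L .
\end{equation}
\begin{itemize}
\item[(a)] $\Lambda_n\asymp1/(pD)$, and
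$p\sum_{v=\ell+1}^nb_v^2\Lambda_{v-1}^2\le C\Lambda_n$.
\item[(b)] For $\ell\le u\le n$ we have
$\sum_{v=u+1}^np\,Q_v'(y_{v-1})=\log\big(Q(y_n)/Q(y_u)\big)+o(1)$. The error is bounded, and tends
to zero uniformly as $p\to0$.
\item[(c)] If $\ell=0$, $p\to0$ and $n\to\infty$, then $\Phi(y_n)=p\,(\log n+\Theta+o(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $py_v\le1$ for all $v<n$. We have $0\le y_v-y_{v-1}\le Cp\,w_v^2\Lambda_{v-1}^2$ and
$|\Phi''(y)|\le C(1+y)^{-3}$. Taylor's formula gives
$$\Phi(y_v)-\Phi(y_{v-1})=\frac pv+p\sum_{k=0}^2\eps_{v,k}\frac{y_{v-1}^k}{Q(y_{v-1})}+O(p\,w_v^4).$$
The functions $y^k/Q(y)$ have bounded variation on $[0,\infty)$, and $(y_v)$ is increasing. By
\eqref{series} and summation by parts,
\begin{equation}\label{phi}
\Big|\Phi(y_n)-\Phi(y_u)-p\sum_{v=u+1}^n\frac1v\Big|\le p\,\eta_u\qquad(\ell\le u\le n),
\end{equation}
where $(\eta_u)$ is a null sequence that depends only on $m$ and the weights. With $u=\ell$ we get
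$\kappa-\Phi(y_n)=p\,(D+O(1))$. Since $\kappa-\Phi(y)\asymp1/(1+y)$, for large $L$ this implies
$\Lambda_n\asymp1/(pD)$ and $py_n\le1$. As $D$ decreases with $n$, the initial supposition is
justified by induction on~$n$. The second claim in (a) follows from
$\mu p\,b_v^2y_{v-1}^2\le y_v-y_{v-1}$ and $p\sum_{v=\ell+1}^nb_v^2\le C$.

For (b), Taylor's formula for $\log Q$ gives
$$p\,Q_v'(y_{v-1})-\log\frac{Q(y_v)}{Q(y_{v-1})}
=p\sum_{k=0}^2\eps_{v,k}f_k(y_{v-1})+O\big(w_v^4(p\Lambda_{v-1})^2\big),$$
where $f_k=(y^k)'-y^kQ'/Q$. Each $f_k$ is a bounded rational function on $[0,\infty)$, and so has
bounded variation. The first terms on the right therefore sum to $O(p)$. The factor
$p\Lambda_{v-1}$ is bounded, and for fixed $v$ it tends to zero with $p$, uniformly in $\ell$. So
the second terms sum to $o(1)$ by dominated convergence.

For (c), note that $\Phi(y_u)=p\sum_{v\le u}c_v^2+O(p^2)$ for fixed $u$. Insert this
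in~\eqref{phi}, and let $u\to\infty$ after taking the limit in $p$ and $n$.
\end{proof}

The next lemma is the basic path count. Put $g_n(u)=\sum_vW_{\ell,n}(u,v)\,a_v$.

\begin{lemma}\label{lem:paths}
Under~\eqref{sub} we have $p\sum_ua_ug_n(u)\le y_n$. Moreover, for distinct $u,v\in(\ell,n]$,
\begin{align}
g_n(u)&\le(1+o(1))\,(a_u+mb_uy_{u-1})\sqrt{Q(y_n)/Q(y_u)}\le C\Lambda_nw_u,\label{g}\\
W_{\ell,n}(u,v)&\le CD^{-1}w_uw_v,\label{W}
\end{align}
with $o(1)$ as in Lemma~\ref{lem:rec}(b).
\end{lemma}

\begin{proof}
Consider a path with youngest vertex $v$. Its edges at $v$ are slots of $v$. If $v$ is an endpoint
there are $m$ choices for the slot, and if $v$ is an interior vertex there are $\mu$ choices for
the ordered pair of slots. Removing $v$ leaves at most two paths in $(\ell,v-1]$. We obtain upper
bounds by dropping the condition that these two paths are disjoint.

For $H_v=\sum_ua_ug_v(u)$ this gives
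$$H_v\le H_{v-1}+a_v^2+2mp\,a_vb_vH_{v-1}+\mu p^2b_v^2H_{v-1}^2,$$
and so $pH_v\le y_v$ by induction. In the same way $g_u(u)\le a_u+mb_uy_{u-1}$, and for $v>u$,
$$g_v(u)\le g_{v-1}(u)\big(1+mp\,a_vb_v+\mu p\,b_v^2y_{v-1}\big)
=g_{v-1}(u)\big(1+\tfrac p2Q_v'(y_{v-1})\big).$$
Now \eqref{g} follows from Lemma~\ref{lem:rec}(b) and $Q(y)\asymp(1+y)^2$. Finally, for $u<v$,
$$W_{\ell,n}(u,v)\le mp\,b_v\,g_{v-1}(u)+\sum_{r=v+1}^n\mu p^2b_r^2\,g_{r-1}(u)g_{r-1}(v)
\le Cp\,w_uw_v\Big(\Lambda_n+p\sum_{r=\ell+1}^nb_r^2\Lambda_{r-1}^2\Big),$$
and Lemma~\ref{lem:rec}(a) gives \eqref{W}.
\end{proof}

\begin{lemma}\label{lem:tfm}
If $p\le p_0$, $\ell<N$ and $D(\ell,N)\ge L$, then
$\E\max_i|\cC_i\cap[n]|\le C\sqrt{(\ell+1)n}$ for all $n\le N$.
\end{lemma}

\begin{proof}
We use~\eqref{tfm}. As $\log\frac N{\ell+1}\le\kappa/p$, the bounds \eqref{sums} and \eqref{W} give
$\sum_vW_{\ell,N}(u,v)b_v\le Cw_u/p$. The second term of~\eqref{tfm} is therefore at most
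$C\sqrt{\ell n}$. The same bounds show that the third term is at most $C\sqrt n$, and the first is
at most $\sqrt{\ell n}$.
\end{proof}

We next show that the path count is asymptotically exact. The weight of a set $U$ of vertices is
$a(U)=\sum_{u\in U}a_u$. Let $S_k=S_k(n)=\sum_Ua(U)^k$, where $U$ runs through the clusters of the
open graph induced on $(\ell,n]$.

\begin{lemma}\label{lem:mom}
Under~\eqref{sub},
$$\E S_3\le C\Lambda_n^3\,\rho_\ell,\qquad
\E\big[(pS_2-y_n)^2\big]\le C\,p^2\Lambda_n^4\,\rho_\ell^2/D .$$
\end{lemma}

\begin{proof}
We use the tree-graph bounds of Aizenman and Newman~\cite{AN84}. Edge-disjoint open paths use
different slots. Hence the expected number of edge-disjoint families of open paths with given
endpoints is at most the product of the corresponding values of $W=W_{\ell,n}$. Three vertices of
one cluster are joined to some vertex $z$ by edge-disjoint paths. Four vertices of one cluster can
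be split into two pairs, joined to vertices $z$ and $z'$ respectively, with a fifth path from $z$
to $z'$ and all five paths edge-disjoint. By Lemma~\ref{lem:paths},
\begin{equation}\label{tree}
\E S_3\le\sum_zg_n(z)^3\le C\Lambda_n^3\rho_\ell,\qquad
\E S_4\le3\sum_{z,z'}g_n(z)^2W(z,z')g_n(z')^2\le C\Lambda_n^4\rho_\ell .
\end{equation}

For the variance, suppose that $u_1$ is connected to $u_2$ and $u_3$ to $u_4$. Consider the two
connecting paths in a spanning forest of the open graph. If they are edge-disjoint, then the two
connections are witnessed by disjoint sets of slots. By the van den Berg--Kesten--Reimer
inequality~\cite{Rei00}, the probability of this is at most the product of the two connection
probabilities. Otherwise the paths share a segment with ends $z\ne z'$, and we obtain five
edge-disjoint paths as above. Thus
\begin{equation}\label{var}
\operatorname{Var}S_2\le2\sum_{z\ne z'}g_n(z)^2W(z,z')g_n(z')^2\le C\Lambda_n^4\rho_\ell^2/D .
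\end{equation}

It remains to bound $d_v=y_v-p\,\E S_2(v)$, which is nonnegative by Lemma~\ref{lem:paths}. When
vertex $v$ arrives, $S_2$ increases by
$$a_v^2+2a_v\sum_Ua(U)+\sum_{U\ne V}a(U)a(V),$$
where the sums run over the clusters, and ordered pairs of clusters, hit by open slots of $v$. Put
$r_U=p\,b_va(U)$. A given cluster $U$ is hit with probability at least $mr_U(1-mr_U)$. Two given
clusters are both hit with probability at least $\mu r_Ur_V(1-mr_U-mr_V)$. Writing $S_k$ for
$S_k(v-1)$, the conditional mean of the increase is therefore at least
$$Q_v(pS_2)-Cp^2b_v^2\big(a_vS_3+S_4+p\,b_vS_2S_3\big).$$
We have $b_vS_2S_3\le b_vS_1S_4\le S_4$. Taking expectations, and using \eqref{tree}, Jensen's
inequality and the convexity of $Q_v$, we get
$$d_v\le d_{v-1}\big(1+p\,Q_v'(y_{v-1})\big)+Cp^3b_v^2\Lambda_{v-1}^4\rho_\ell .$$
By parts (b) and (a) of Lemma~\ref{lem:rec},
$$d_n\le C\sum_{v=\ell+1}^n\frac{\Lambda_n^2}{\Lambda_{v-1}^2}\,p^3b_v^2\Lambda_{v-1}^4\rho_\ell
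\le Cp^2\Lambda_n^3\rho_\ell\le Cp\Lambda_n^2\rho_\ell/D .$$
Together with~\eqref{var} this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:hubs}
Let $\ell=0$, $p\to0$, $n\to\infty$ and $D\to\infty$. Let $U_j$ be the cluster of $j$ in the open
graph on $[n]$. Then $1+pS_2=\Lambda_n(1+\oP(1))$ and, for every fixed $j$,
$$\Phi(pS_2)=p\,\big(\log n+\Theta+\oP(1)\big),\qquad a(U_j)=\big(c_j+\oP(1)\big)\sqrt{Q(y_n)} .$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mom} gives $pS_2=y_n+\oP(p\Lambda_n^2)$, and $p\Lambda_n^2=o(\Lambda_n)$. Since
$\Phi'(y)\asymp(1+y)^{-2}$, the first two claims follow from Lemma~\ref{lem:rec}(c).

Now delete vertex $j$, and mark the resulting quantities by a prime. This amounts to setting
$a_j=b_j=0$. The proofs of Lemmas~\ref{lem:rec}, \ref{lem:paths} and~\ref{lem:mom} use only
\eqref{sums}, \eqref{series} and $b_v\sum_{u<v}a_u\le1$. So they still apply, with
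$\Theta'=\Theta-c_j^2$, and we obtain $\Phi(y_n)-\Phi(y_n')=p\,(c_j^2+o(1))$. The derivative of
$\log Q$ with respect to $\Phi$ is $Q'$, which is at most $C\Lambda_n=o(1/p)$ on $[y_n',y_n]$. Hence
$Q=(1+o(1))Q(y_n)$ on this interval, and $y_n-y_n'=p\,(c_j^2+o(1))Q(y_n)$. The deletion affects only
the cluster $U_j$, so that
$$a(U_j)^2\ge S_2-S_2'=\big(c_j^2+\oP(1)\big)Q(y_n).$$
On the other hand $y_j\to0$, and \eqref{g} gives
$\E a(U_j)\le g_n(j)\le(c_j+o(1))\sqrt{Q(y_n)}$. A lower bound in probability and a matching upper
bound on the mean imply convergence in probability.
\end{proof}

We need two facts about the multiplicative coalescent. Given a finite vector $\bx$ of masses and
$t\ge0$, join each pair $i\ne j$ independently with probability $1-e^{-tx_ix_j}$. Let
$\mathbf X(\bx,t)$ be the decreasing sequence of the masses of the components. Write
$\sigma_r=\sum_ix_i^r$, and $\|\cdot\|$ for the norm of $l^2$.
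\begin{itemize}
\item[(F1)] \cite[Proposition~7]{AL98}. Let $\bc\in l^3\setminus l^2$, and consider a sequence of
vectors $\bx$, with $\bx$ and $\bc$ arranged in decreasing order. Suppose that $\sigma_2\to0$, that
$x_j/\sigma_2\to c_j$ for all $j$, and that $\sigma_3/\sigma_2^3\to\sum_jc_j^3$. Then
$\mathbf X(\bx,\sigma_2^{-1}+t)\Rightarrow\Gamma(\bc,t)$ in $l^2$, for every $t\in\mathbb R$.
\item[(F2)] \cite[Lemma~17]{Ald97}. If $\bx'$ arises from $\bx$ by merging entries, and both are in
decreasing order, then $\|\bx'-\bx\|^2\le\|\bx'\|^2-\|\bx\|^2$.
\end{itemize}
In (F1) one may replace $t$ on the left by $t+o(1)$. Indeed, apply (F1) at $t-1$ and run the
coalescent for a further time $1+o(1)$. Then use
$\mathbf X(\bx,s)\overset{d}{=}s^{-1/2}\mathbf X(\sqrt s\,\bx,1)$ and the Feller property in $l^2$,
see \cite[Proposition~5]{Ald97}.
\medskip

Assume now that $\lambda_N\to\lambda$, so that $p\asymp1/\log N$. Let
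$$\Delta=(\log N)^{1/4},\qquad n=\lfloor Ne^{-\Delta}\rfloor ,$$
and note that $p\Delta^2\to0$. Call the vertices in $[n]$ \emph{early} and those in $(n,N]$
\emph{late}. The \emph{mass} of a set $U$ of early vertices is $x_U=\sqrt\mu\,p\,a(U)$. The total
mass is $X=\sqrt\mu\,pA_n\asymp p\sqrt n$.
\medskip

\noindent\emph{Step 1: The early graph.}
Let $\bx$ be the vector of the masses of the clusters of the open graph on $[n]$. Here
$D(0,n)=\Delta-\lambda+o(1)$ and $\Lambda_n\asymp1/(p\Delta)$. We have $\sigma_2=\mu p^2S_2$, and
$\kappa-\Phi(y)=1/(\mu y)+O(y^{-2})$ as $y\to\infty$. Lemma~\ref{lem:hubs} therefore gives
\begin{equation}\label{early}
\frac1{\sigma_2}=\frac{\kappa-\Phi(pS_2)}p+\OP(p\Delta^2)=\Delta-\lambda-\Theta+\oP(1).
\end{equation}
Since $\sqrt{Q(y_n)}\sim\sqrt\mu\,y_n$, it also gives $x_{U_j}/\sigma_2\to c_j$ in probability for
every $j$.

Fix $K$. By~\eqref{W} the clusters $U_1,\ldots,U_K$ are distinct with probability $1-O(1/\Delta)$.
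All other clusters are clusters of the graph on $(K,n]$. By Lemma~\ref{lem:mom} with $\ell=K$, the
sum of the cubes of their masses has mean at most $C\rho_K\Delta^{-3}$. As $\rho_K\to0$, the
hypotheses of (F1) hold in probability. Passing to almost surely convergent subsequences, and
using~\eqref{early}, we conclude that
\begin{equation}\label{limit}
\mathbf X(\bx,\Delta+o(1))\Longrightarrow\Gamma(\bc,\lambda+\Theta)\quad\text{in }l^2 .
\end{equation}

\noindent\emph{Step 2: Merging by late vertices.}
A \emph{stub} is an open slot of a late vertex whose head is early. Reveal the early graph, the
open edges between late vertices, and which slots are stubs. Given this information the heads of
the stubs are independent, and each falls in an early cluster $U$ with probability $x_U/X$. A
\emph{piece} is a cluster $B$ of the open graph induced on the late vertices. Let $k_B$ be the
number of its stubs. We count the following objects:
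\begin{itemize}
\item $R_0$ ordered pairs of distinct stubs at the same vertex;
\item $R_1$ ordered pairs of stubs at different vertices of the same piece;
\item $R_2$ ordered triples of distinct stubs at the same vertex;
\item $J_0$ stubs;
\item $J_1$ pairs consisting of a stub and a vertex of its piece, other than the owner of the stub.
\end{itemize}
A slot of a late vertex $v$ is a stub with probability $p\,b_vA_n=b_vX/\sqrt\mu$. Summing over late
vertices, $\sum b_v^2=\Delta+o(1)$ and $\sum b_v\sim2\sqrt N$. Both $R_0$ and $J_0$ are sums of
independent bounded variables, and $X$ grows like a power of $N$. Chebyshev's inequality gives
\begin{equation}\label{main}
R_0=X^2\big(\Delta+\oP(1)\big),\qquad J_0=\Big(\frac{2m}{\sqrt\mu}+\oP(1)\Big)X\sqrt N .
\end{equation}
We apply \eqref{W} with the barrier at $n$. As $D(n,N)\asymp1/p$, it gives
$W_{n,N}(u,v)\le Cp\,w_uw_v$ for $u\ne v$. By~\eqref{sums} and $b_vA_n\le1$,
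\begin{equation}\label{errors}
\E R_1\le Cp\Delta^2X^2,\quad \E R_2\le Cp\Delta X^2,\quad \E J_1\le Cp\Delta X\sqrt N,\quad
\E\sum_B|B|(|B|-1)\le CpN .
\end{equation}

If the stubs of a piece do not all belong to one vertex, then for each of them there are at least
$\max(1,k_B-m)\ge(k_B-1)/m$ stubs at other vertices of the piece. Hence
$$\delta:=X^{-2}\sum_{B:\,k_B\ge3}k_B(k_B-1)\le X^{-2}(mR_1+R_2)=\oP(1).$$
Since $\sum_Bk_B(k_B-1)=R_0+R_1$, the number $M$ of pieces with exactly two stubs satisfies
$2M/X^2=\Delta+\oP(1)$.

These $M$ pieces act as edges between early clusters, with independent endpoints. Let $\bx'$ be the
decreasing vector of masses after adding them. If $M$ is replaced by an independent Poisson
variable with mean $tX^2/2$, the result has exactly the law of $\mathbf X(\bx,t)$. Choose
$\eps_N\to0$ so slowly that, with high probability, $M$ lies between two such Poisson variables
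with $t=\Delta\pm\eps_N$. Take the edges for all three graphs from one sequence. By~\eqref{limit}
the two outer mass vectors have the same limit law. Their squared norms are ordered with high
probability, so the difference of the squared norms tends to zero in probability. By (F2),
$\bx'\Rightarrow\Gamma(\bc,\lambda+\Theta)$ in $l^2$.

Now add the pieces with at least three stubs, and call the resulting vector $\bx^*$. Two components
of the previous graph that become connected are joined by a chain of $r\ge1$ distinct such pieces.
Summing over chains, the conditional mean of $\|\bx^*\|^2-\|\bx'\|^2$ is at most
$\sum_{r\ge1}\delta^r\|\bx'\|^{2(r+1)}$. This tends to zero in probability, and (F2) yields
\begin{equation}\label{masses}
\bx^*\Longrightarrow\Gamma(\bc,\lambda+\Theta)\quad\text{in }l^2 .
\end{equation}
Pieces with fewer than two stubs merge nothing. So $\bx^*$ lists the masses
$x^*_\cC=x_{\cC\cap[n]}$ of the early parts of the clusters $\cC$ of $\cG_N$.
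\medskip

\noindent\emph{Step 3: From masses to numbers of vertices.}
We claim that
\begin{equation}\label{sizes}
\max_\cC\Big|\frac{|\cC|}{\sqrt N}-\frac{2m}{\sqrt\mu}\,x^*_\cC\Big|\to0\quad\text{in probability.}
\end{equation}
Since $2m/\sqrt\mu=2\sqrt{m/(m-1)}$, the theorem follows from \eqref{masses} and \eqref{sizes}.

By~\eqref{errors} we have $\max_B|B|=\oP(\sqrt N)$, which settles the clusters without early
vertices. Any other cluster consists of early vertices and of pieces with stubs. Call such a piece a
\emph{leaf} if it has one vertex and one stub, and \emph{heavy} otherwise. We treat the three
contributions in turn.

For the early vertices we use Lemma~\ref{lem:tfm}. With a large constant barrier $\ell$ we have
$D(\ell,N)\ge L$. So no cluster has more than $\OP(\sqrt n)=\oP(\sqrt N)$ early vertices.

For the heavy pieces, \eqref{main} and \eqref{errors} give
\begin{equation}\label{heavy}
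\sum_{B\text{ heavy}}k_B|B|\le R_0+2J_1=\oP(X\sqrt N).
\end{equation}
Suppose that distinct heavy pieces $B,B'$ lie in the same cluster and that $\|\bx^*\|^2\le K$.
Remove $B$ and $B'$ from the graph. In what remains, the squared masses of the clusters still sum
to at most $K$, and the head of some stub of $B$ is connected to the head of some stub of $B'$.
These heads are independent of the remaining graph. Given the information revealed in Step~2, our
event therefore has probability at most $k_Bk_{B'}K/X^2$. By~\eqref{heavy} and the tightness of
$\|\bx^*\|$, the sum of $|B||B'|$ over all pairs of distinct heavy pieces in a common cluster is
$\oP(N)$. If $s$ is the largest number of vertices that heavy pieces contribute to one cluster,
then $s^2\le s\max_B|B|+\oP(N)$. Hence $s=\oP(\sqrt N)$.

By \eqref{main} and \eqref{heavy}, the number of leaves is
$J=(2m/\sqrt\mu+\oP(1))X\sqrt N$. Reveal the heads of all other stubs, which determines $\bx^*$. The
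number of leaves attached to $\cC$ is then binomial with parameters $J$ and $x^*_\cC/X$. The
variances of these numbers sum to at most $J=\oP(N)$. Uniformly in $\cC$, the number of leaves is
therefore $Jx_\cC^*/X+\oP(\sqrt N)$. This proves \eqref{sizes} and Theorem~\ref{thm:window}.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:outside}}

Both lower bounds end with the same observation. Let $U\subset[N/2]$ be a connected set of the open
graph on $[N/2]$, chosen by looking only at this graph. The vertices of $(N/2,N]$ whose first slot
is open with head in $U$ belong to the cluster of $U$. Their number is a sum of independent
indicators with mean of order $p\,a(U)\sqrt N$. Hence, with high probability,
\begin{equation}\label{attach}
|\cC_1|\ge C^{-1}p\,a(U)\sqrt N,\quad\text{provided the right-hand side tends to infinity.}
\end{equation}

\noindent\emph{Part (a).}
Here $D(0,N)=|\lambda_N|\le CN^{1/6}$. The tree-graph bound, \eqref{W} and \eqref{sums} give
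$$\E\sum_i|\cC_i|^3\le\sum_{z\le N}\Big(\sum_{v\le N}W_{0,N}(z,v)\Big)^3
\le\sum_{z\le N}\Big(1+\frac{Cw_z\sqrt N}{|\lambda_N|}\Big)^3
\le C\Big(\frac{\sqrt N}{|\lambda_N|}\Big)^3,$$
which is the upper bound. For the lower bound apply Lemma~\ref{lem:hubs} with
$n=\lfloor N/2\rfloor$. With high probability $p\,a(U_1)$ is of order
$p\Lambda_n\asymp1/|\lambda_N|$, and \eqref{attach} applies.
\medskip

\noindent\emph{Part (b).}
For the upper bound we place the barrier at $\ell=\lceil e^{\lambda_N+L}\rceil$. Then $\ell<N$ for
large $N$, and $D(\ell,N)\ge L$. Lemma~\ref{lem:tfm} with $n=N$ gives
$\E|\cC_1|\le C\sqrt N e^{\lambda_N/2}$.

For the lower bound let $K\ge4$ be a constant, to be chosen below, and put
$$n=\lfloor Ne^{-K}\rfloor,\qquad \ell=\lceil e^{\lambda_N+L-K}\rceil .$$
Then $\ell\to\infty$, $\ell/n\to0$ and $L\le D(\ell,n)\le L+1$ for large $N$. Let $\bx$ be the vector
of the masses $\sqrt\mu\,p\,a(U)$ of the clusters $U$ of the open graph on $(\ell,n]$, and let $X$
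be their sum. As $p\ge\kappa/\log N$, we have $X\to\infty$. Since $\Lambda_n\asymp1/p$ and
$\rho_\ell\le C\ell^{-1/2}$, Lemma~\ref{lem:mom} shows that
$$\sigma_2\ge\sigma_*\ \text{ with high probability},\qquad \sigma_3=\OP(\ell^{-1/2}),$$
where $\sigma_*>0$ does not depend on $K$. Choose $K$ so that $t:=K/\mu\ge2/\sigma_*$.

Consider the vertices of $(n,N/2]$ whose first two slots are open with heads in $(\ell,n]$. Their
number is a sum of independent indicators with mean $(K-\log2+o(1))X^2/\mu$. With high probability
it exceeds an independent Poisson variable with mean $tX^2/2$. As in Step~2 above, these vertices
therefore create a connected set whose mass is at least the largest entry of $\mathbf X(\bx,t)$.

By the breadth-first walk representation, see Limic~\cite{Lim19}, the vector $\mathbf X(\bx,t)$ has
the law of the ordered excursion lengths above the running infimum of
$$Z(s)=\sum_ix_i\mathbf 1\{E_i\le s\}-s,$$
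where the $E_i$ are independent exponential variables with rates $tx_i$. This process decreases at
unit speed and has only upward jumps. So its longest excursion has length at least $Z(s)$, for
every~$s$. Take $s=1/(t^2\sigma_3)$, which tends to infinity in probability. Given $\bx$, on the
event $\sigma_2\ge\sigma_*$,
$$\E Z(s)\ge s\,(t\sigma_2-1)-\tfrac12t^2s^2\sigma_3\ge\frac s2,\qquad
\operatorname{Var}Z(s)\le ts\sigma_3=\frac1t .$$
With high probability there is thus a connected set in $[N/2]$ of mass at least
$1/(4t^2\sigma_3)$. By~\eqref{attach}, $|\cC_1|$ is at least a constant multiple of
$\sqrt N/\sigma_3$ with high probability. Since $\sigma_3=\OP(\ell^{-1/2})$ and $\ell$ is of order
$e^{\lambda_N}$, the proof is complete. \hfill$\Box$

\end{document}
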